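\documentclass[oneside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\conv{\operatorname{conv}}
\newcommand\supp{\operatorname{supp}}

\begin{document}
\title{Sandpile solitons on periodic backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sandpile model, solitons, strings, husking, Apollonian patterns, tropical curves}

\begin{abstract}
Let $s$ be a doubly periodic stable sandpile on $\ZZ^2$, and let $P$ be the set of slopes of the integer-valued functions $u$ with $s+\Delta u\le 3$. We extend the {\it husking} of superharmonic functions to this setting whenever $P$ is discrete. We prove that $P$ is discrete for every Apollonian pattern of Levine, Pegden and Smart.

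We use husking to classify the solitons on such backgrounds. In particular, an Apollonian pattern carries exactly one soliton for each primitive vector of its period lattice, as announced by Caracciolo, Paoletti and Sportiello in 2010.

We then add grains at generic points of a large convex domain filled with $s$. We prove that the rescaled toppling function converges to a tropical series, and we determine the periodic pattern in each face of the limiting tropical curve. Earlier theorems of both kinds concern only the maximal stable background.
\end{abstract}

\maketitle

\section{Introduction. Sandpile patterns on a periodic background}

We work on the lattice $\ZZ^2$, write $y\sim z$ for neighbouring sites, and put $\Delta u(z)=\sum_{y\sim z}(u(y)-u(z))$. A {\it state} is a function $\phi:\ZZ^2\to\ZZ$ giving the number of grains at each site (negative values do no harm). A site {\it topples} by passing one grain to each neighbour, so toppling every site $z$ exactly $u(z)$ times produces $\phi+\Delta u$. A state is {\it stable} if $\phi\le3$. A stable state is {\it recurrent} if $\phi-\Delta h$ is unstable for every nonzero finitely supported $h:\ZZ^2\to\ZZ_{\ge0}$. This is Dhar's condition of having no forbidden subconfiguration \cite{Dhar}, and it implies $\phi\ge0$.

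Fix a lattice $\Lambda\subset\ZZ^2$ of finite index $d$ and a $\Lambda$-periodic stable state $s$, the {\it background}. Let $\Lambda^*\supset\ZZ^2$ be the dual lattice. If $\perp$ denotes rotation by a right angle, then $p\mapsto d\,p^\perp$ maps $\Lambda^*$ onto $\Lambda$. We call a function $f$ {\it $p$-periodic} if $f(z)-p\cdot z$ is $\Lambda$-periodic.

\begin{definition}
A function $u:\ZZ^2\to\ZZ$ is {\it admissible} if $s+\Delta u\le3$. The {\it slope set} $P$ consists of all $p\in\RR^2$ such that $u(z)-p\cdot z$ is bounded below for some admissible $u$. The background is {\it rigid} if $P$ is discrete. A {\it phase} of slope $p$ is a recurrent state $s+\Delta w$, where $w$ is integer-valued and $p$-periodic.
\end{definition}

For example, $s\equiv3$ is rigid, with $P=\ZZ^2$. The background $s\equiv2$ is not, because $z_1(z_1+1)/2$ is admissible for it.

\begin{definition}
To {\it send a wave} from a set of sites is to topple each of them once, and then to keep toppling the unstable sites that have not yet toppled. A stable state $\phi$ is a {\it soliton} if there are linearly independent $e,v\in\Lambda$ such that
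\begin{enumerate}
\item $\phi(z+e)=\phi(z)$ for all $z$;
\item on each side of some strip parallel to $e$, the state $\phi$ coincides with a phase;
\item the wave sent from a half-plane lying far on one side of the strip turns $\phi$ into $\phi(\cdot+v)$, and $\phi(\cdot+v)\ne\phi$.
\end{enumerate}
Its {\it momentum} is the primitive vector of $\Lambda$ parallel to $e$, defined up to sign.
\end{definition}

Our first goal is to find all solitons.

\begin{theorem}\label{th_sol}
Let $s$ be rigid. Then $P\subset\Lambda^*$, and each $p\in P$ is the slope of exactly one phase $s_p$. If $p,q\in P$ and $p-q$ is primitive in $\Lambda^*$, there is a soliton $\sigma_{p,q}$ of momentum $d(p-q)^\perp$ with the phases $s_p$ and $s_q$ on its two sides. A wave shifts it by a vector $v\in\Lambda$ with $|(p-q)\cdot v|=1$. Every soliton is a $\Lambda$-translate of some $\sigma_{p,q}$.
\end{theorem}

The main examples are the patterns seen in the patches of large sandpiles. Levine, Pegden and Smart \cite[Theorem 1.2]{LPS} attach to each circle of the Apollonian band packing a rational symmetric matrix $A$, the lattice $\Lambda=\{v\in\ZZ^2\mid Av\in\ZZ^2\}$, and a function $g:\ZZ^2\to\ZZ$ with $\Delta g\le1$ and
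\begin{equation}\label{eq_lps}
g(z+v)=g(z)+z\cdot Av+g(v)\qquad(z\in\ZZ^2,\ v\in\Lambda).
\end{equation}
They prove that $g$ is {\it maximal}: if $g'\ge g$ is integer-valued and $\Delta g'\le1$, then $g'-g$ is bounded. We call $s=2+\Delta g$ an {\it Apollonian background}. These states are recurrent (see \cite{PS}), so each is its own phase of slope $0$.

\begin{theorem}\label{th_apol}
Every Apollonian background is rigid, with $P=\Lambda^*$, and its phases are translates of one another. For each primitive $k\in\Lambda$ it carries exactly one soliton of momentum $k$, up to translations of $\ZZ^2$.
\end{theorem}

Caracciolo, Paoletti and Sportiello \cite{CPS} discovered line-shaped periodic defects on periodic backgrounds and named them strings. They announced that there is one and only one string for each primitive period $k$, and that its deficit of grains is proportional to $|k|^2$. The details of the proofs were deferred. Their backgrounds are believed to be exactly the Apollonian ones \cite{LPS}. Kalinin and Shkolnikov \cite{KS1} gave strings a precise meaning as solitons and classified them for $s\equiv3$. They noted that the many other backgrounds make a general classification harder. Kalinin \cite{K} treated the maximal stable background in all dimensions. We know of no earlier classification on a nonconstant background. Theorem~\ref{th_apol} proves the announced one, with strings understood as solitons, and Remark~\ref{rem_energy} computes the deficit.

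Rigidity can be expressed in several ways.

\begin{theorem}\label{th_crit}
The following conditions on a periodic background are equivalent.
\begin{enumerate}
\item[(a)] $P$ is discrete.
\item[(b)] $P\subset\Lambda^*$.
\item[(c)] If $u$ is admissible, $p\in\Lambda^*$, and $u-p\cdot z$ is bounded below, then $u-p\cdot z$ is bounded.
\item[(d)] Every admissible $u$ with $u(z)\ge-\mathrm{const}\cdot(1+|z|)$ is at bounded distance from a concave function.
\end{enumerate}
\end{theorem}

Our second goal is to show that tropical curves appear when a rigid background is perturbed. Let $\Omega\subset\RR^2$ be bounded, open and convex. Let $x_1,\dots,x_n\in\Omega$ be points whose $2n$ coordinates are linearly independent over $\QQ$; almost every choice has this property. Take finitely supported $\mu_i:\ZZ^2\to\ZZ_{\ge0}$ and points $z_i^N\in\Lambda$ with $z_i^N/N\to x_i$. We relax the state
$$s+\sum_i\mu_i(\cdot-z_i^N)$$
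in $N\Omega$: we topple sites of $N\Omega$ with at least four grains for as long as possible, and discard the grains that leave. Let $u_N(z)$ be the number of topplings at $z$.

\begin{definition}
For a finite nonempty $S\subset P$ put $\Psi_S(z)=\min_{p\in S}p\cdot z$. We say that $S$ {\it absorbs} $\mu$ if $s+\mu+\Delta u\le3$ for some integer-valued $u\ge\Psi_S$ on $\ZZ^2$. A {\it $P$-tropical series} is a function $F:\Omega\to\RR_{\ge0}$ which is locally the minimum of finitely many affine functions with slopes in $P$. Such an $F$ is concave, and we denote by $S(F,x)$ the set of its supergradients at $x$ that belong to $P$.
\end{definition}

\begin{theorem}\label{th_limit}
Let $s$ be rigid. Among the $P$-tropical series such that $S(F,x_i)$ absorbs $\mu_i$ for all $i$ there is a pointwise least one, $F$, and
$$u_N(\lfloor Nx\rfloor)/N\to F(x)\quad\text{locally uniformly in }\Omega.$$
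We have $F\equiv0$ if and only if each $s+\mu_i$ stabilises on the whole plane. Otherwise let $\mathcal T$ be the tropical curve on which $F$ is not smooth, and let $Z\subset\Omega$ be a closed disc. If $Z$ avoids $\mathcal T$ and the points $x_i$, then for large $N$ the relaxed state equals $s_p$ on $NZ$, where $p$ is the slope of $F$ on $Z$. If $Z$ is centred on $\mathcal T$, then for large $N$ the relaxed state on $NZ$ equals no phase.
\end{theorem}

For $s\equiv3$ a single grain is absorbed by $S$ exactly when $|S|\ge2$, so we recover the limit theorem of Kalinin and Shkolnikov \cite{KS2} for generic points. Lupercio \cite{Lu} recently described the avalanches that stabilise on a periodic background. He asked under what conditions an exploding one produces a tropical curve in large domains, and which patterns fill its faces. Theorem~\ref{th_limit} answers both questions for rigid backgrounds, and Remark~\ref{rem_sharp} shows that this hypothesis cannot be dropped. We do not determine the limit for non-rigid backgrounds or for non-generic points.

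The argument is organised as follows. Its central idea comes from \cite{KS1,K}. One lowers a minimum of linear functions as far as stability allows, and this {\it husking} must stop because no intermediate slope is available. In those papers the available slopes are found from the fact that an integer-valued harmonic function of linear growth is linear. Admissible functions on a periodic background are far from harmonic, so a different source of rigidity is needed. We obtain it from planarity. Section~\ref{sec_slopes} shows that every slope can be deformed into a point of $\Lambda^*$. Sections~\ref{sec_steps} and~\ref{sec_levels} construct the phases and extend the descending paths of \cite[Section~2]{K} to them. Section~\ref{sec_trop} deduces that an admissible function is a tropical polynomial up to a bounded error. The remaining sections apply this to huskings, to solitons, to Apollonian backgrounds and to the tropical limit.

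Several tools are borrowed. The real-valued admissible functions of Section~\ref{sec_slopes} are a form of linear systems on metric graphs \cite{MZ}. Closed sets and their testing by half-planes come from bootstrap percolation \cite{BSU}; closed sets and moving discs are also used for periodic sandpiles in \cite{Lu}. Inf-convolution is a standard device from the theory of viscosity solutions, and touching by paraboloids was applied to sandpile patterns in \cite{PS}.

\section{Admissible functions and their slopes}\label{sec_slopes}

We write $B_r(x)$ for the set of sites within Euclidean distance $r$ of $x$. Paths and components refer to the relation $\sim$. The letters $u,w$ always denote integer-valued functions. A real-valued function $f$ is called {\it admissible at $z$} if
$$s(z)+\sum_{y\sim z}\lceil f(y)-f(z)\rceil\le3 .$$
For integer-valued functions this is the condition we had before.

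\begin{lemma}\label{lem_basic}
\begin{enumerate}
\item[(a)] If $f$ is admissible at $z$, $f'(z)=f(z)$, and $f'\le f$ at the neighbours of $z$, then $f'$ is admissible at $z$. So a minimum of functions is admissible at $z$ as soon as one function attaining it at $z$ is.
\item[(b)] Admissibility is preserved by pointwise limits and infima (when finite), by $\Lambda$-translations, by adding affine functions with slope in $\ZZ^2$, and by $f\mapsto\lceil f\rceil$.
\item[(c)] If $u$ is admissible at $z$ and $u\ge a$ at the neighbours of $z$, then $u(y)-a\le4(u(z)-a)+3-\min s$ for $y\sim z$.
\item[(d)] We have $p\in P$ if and only if a $p$-periodic admissible real function exists. Also $P+\ZZ^2=P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (c) are immediate. For (b), note that the ceiling is lower semicontinuous and $\lceil a\rceil-\lceil b\rceil\le\lceil a-b\rceil$. For (d), pass from $u$ to $f(z)=\inf_{v\in\Lambda}(u(z+v)-p\cdot v)$, and from $f$ to $\lceil f\rceil$.
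\end{proof}

\begin{lemma}\label{lem_planar}
For a $\Lambda$-invariant subgraph of $\ZZ^2$, one of the following holds.
\begin{enumerate}
\item[(i)] All components are finite.
\item[(ii)] There are infinite components, and all have the same stabiliser $\ZZ e$ in $\Lambda$, where $e$ is primitive in $\Lambda$. Each of them lies in a strip parallel to $e$ and separates the two sides of this strip.
\item[(iii)] Some component is $\Lambda$-invariant, and its complement in $\ZZ^2$ has only finite components.
\end{enumerate}
\end{lemma}
\begin{proof}
A component with trivial stabiliser embeds in $\ZZ^2/\Lambda$, so it is finite. Any other component contains a two-sided walk which is invariant under a nonzero vector. By planarity, two such walks with non-parallel periods share a site.

If the stabiliser of a component $Y$ has rank two, then $Y$ meets every periodic walk. Hence $Y$ equals its translates, and its complement has no infinite component. Otherwise all nontrivial stabilisers have rank one and are parallel. Each is generated by the homology classes of simple cycles on the torus $\RR^2/\Lambda$, and such a class is zero or primitive.
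\end{proof}

\begin{proposition}\label{prop_path}
Every point of $P$ is joined to a point of $\Lambda^*$ by a broken line lying in $P$.
\end{proposition}
\begin{proof}
Let $f$ be $p$-periodic and admissible. Let $X(f)$ be the graph on $\ZZ^2$ whose edges are the pairs $y\sim z$ with $f(y)-f(z)\in\ZZ$. It is $\Lambda$-invariant. If $v\in\Lambda$ stabilises a component, then $p\cdot v\in\ZZ$. So in case (iii) of Lemma~\ref{lem_planar} we already have $p\in\Lambda^*$.

In the other cases there is $p'\in\Lambda^*$ such that $r=p'-p$ is orthogonal to all stabilisers; in case (ii) this uses that $e$ is primitive. Hence there is an $r$-periodic function $h$ which is constant on each component of $X(f)$. Increase $t$ from $0$ until either $t=1$ or a new edge enters $X(f+th)$. Up to and including that moment, none of the ceilings in the definition of admissibility has increased. So $f+th$ is admissible and $p+tr\in P$. If $t<1$, repeat the argument with $f+th$. The graph gains an edge each time, and there are only $2d$ edges modulo $\Lambda$, so the process ends.
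\end{proof}

\section{Steps and phases}\label{sec_steps}

Given a stable state $\phi$, call a set $K$ {\it closed at $z$} if $\phi+\Delta1_K\le3$ at $z$. This is automatic for $z\in K$. For $z\notin K$ it says that $z$ has at most $3-\phi(z)$ neighbours in $K$. Intersections of closed sets are closed, and a closed set stays closed when some of its components are deleted. A wave topples exactly the least closed set containing the set from which it was sent.

If $u,w$ are admissible at $z$ and $u\ge w$ at $z$ and at its neighbours, then
\begin{equation}\label{eq_closed}
\{u>w\}\text{ is closed at $z$ for the state }s+\Delta w .
\end{equation}
Indeed, $w+1_{\{u>w\}}=\min(u,w+1)$ at these five sites.

\begin{definition}
A slope $p\in P\cap\Lambda^*$ {\it has a step} if there are a $p$-periodic admissible $w$, a set $K$ closed for $s+\Delta w$, a unit vector $\theta$ and a number $b$ such that
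$$\{\theta\cdot z\le-b\}\subset K\subset\{\theta\cdot z\le b\}.$$
\end{definition}

\begin{lemma}\label{lem_step}
If $p$ has a step, then $u=\max(p\cdot z,p'\cdot z)+O(1)$ for some admissible $u$ and some $p'\ne p$. In particular, all four conditions of Theorem~\ref{th_crit} fail.
\end{lemma}
\begin{proof}
Take $v\in\Lambda$ with $\theta\cdot v\ge2b+3$, and put $u(z)=w(z)+\sum_{j\ge0}1_K(z+jv)$. On a site and its neighbours at most one term of the sum is nonconstant, so $u$ is admissible. It has the required form with $p'=p-\theta/(\theta\cdot v)$. It follows that $P$ contains the segment $[p,p']$.
\end{proof}

The phase of slope $p$ is obtained by husking a periodic function.

\begin{proposition}\label{prop_phase}
Suppose that $p\in P\cap\Lambda^*$ has no step. Then there is a $p$-periodic $w_p$ such that $s_p=s+\Delta w_p$ is recurrent, and the only closed set for $s_p$ that contains a half-plane is $\ZZ^2$.
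\end{proposition}
\begin{proof}
By Lemma~\ref{lem_basic} and since $p\in\Lambda^*$, there is an integer-valued $p$-periodic admissible $w$. Let $\mathcal H$ be the set of admissible $u\le w$ which equal $w$ outside a finite set. It is closed under minima. Put $w_p=\inf\mathcal H$.

Suppose that $w_p(y)=-\infty$, and let $z\sim y$. If $u\in\mathcal H$ and $u(y)$ is low enough, we may lower $u(z)$ below any prescribed value without leaving $\mathcal H$. So $w_p\equiv-\infty$, and some $u\in\mathcal H$ satisfies $u\le w-1$ on a fundamental domain of $\Lambda$. Put
$$w'(z)=\min_{v\in\Lambda}\big(u(z-v)+p\cdot v\big),\qquad u'(z)=\min_{v\in\Lambda,\ v_1\ge0}\big(u(z-v)+p\cdot v\big).$$
Both functions are admissible, $w'$ is $p$-periodic, and $w'\le\min(u',w-1)$. Moreover $u'=w$ for $z_1\ll0$ and $u'=w'$ for $z_1\gg0$. By \eqref{eq_closed}, the set $\{u'>w'\}$ is a step, a contradiction.

Thus $w_p$ is finite and admissible. It is $p$-periodic, because $\mathcal H$ is invariant under $u\mapsto u(\cdot+v)-p\cdot v$. Suppose that $w_p-h$ is admissible, where $h\ge0$ has finite support. Choose $u\in\mathcal H$ equal to $w_p$ on $\supp h$ and at its neighbours. Then $u-h\in\mathcal H$, so $h=0$. Hence $s_p$ is recurrent.

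Let $K$ be the least closed set containing a half-plane $H=\{\theta\cdot z\le a\}$, and suppose that $K\ne\ZZ^2$. Every component of $K$ meets $H$. If $v\in\Lambda$ and $\theta\cdot v\ge0$, then $K+v$ is closed and contains $H$, so $K\subset K+v$. Therefore $K$ coincides for $\theta\cdot z\gg0$ with the closed periodic set $K_\infty=\bigcap_{v\in\Lambda}(K+v)\ne\ZZ^2$. Apply Lemma~\ref{lem_planar} to the subgraph induced by $K_\infty$.

In case (i), a site with $\theta\cdot z\gg0$ cannot be joined to $H$ inside $K$. So $K$ is a step.

In case (ii), let $Y$ be an infinite component of $K_\infty$, and let $U$ be the component of $\ZZ^2\setminus Y$ containing one side of its strip. If a site of $U$ has neighbours outside $U$, they lie in $Y$, and the site itself is not in $K_\infty$. So $\ZZ^2\setminus U$ is closed, and it is a step.

In case (iii), $\ZZ^2\setminus K_\infty$ has a finite component $E$. Then $\ZZ^2\setminus E$ is closed, that is, $s_p-\Delta1_E$ is stable. This contradicts recurrence.
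\end{proof}

{\it From now on we assume that no slope has a step.} By Lemma~\ref{lem_step} this holds for rigid backgrounds. We choose the functions $w_p$ so that $w_p(0)=0$ and $w_{p+r}=w_p+r\cdot z$ for $r\in\ZZ^2$. Then there are only finitely many states $s_p$, and $|w_p(z)-p\cdot z|\le C_0$ for a constant $C_0$. The constants $C_0,C_1,R,D$ below depend only on the background.

\begin{lemma}\label{lem_seed}
There is an integer $R\ge1$ with the following property. If $x$ is a site, $K$ is closed for $s_p$ on $B_{2R}(x)$, and $K\supset B_R(x)$, then $K\supset B_{R+1}(x)$. In particular, $K\supset B_R(x')$ for all $x'\sim x$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $R\to\infty$. Passing to a subsequence and translating by $\Lambda$, we may assume that the state $s_p$ and a missing site $z\in B_{R+1}(x)\setminus K$ are fixed. We may also assume that the sets $K$ and the directions of $z-x$ converge. The limit set is closed, contains a half-plane and misses $z$. This contradicts Proposition~\ref{prop_phase}.
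\end{proof}

In particular, the wave in the definition of a soliton does not depend on the half-plane from which it is sent, provided that this half-plane is far enough from the strip.

\begin{lemma}\label{lem_wall}
Let $D=4R+4$. Suppose that $K$ is closed for $s_p$ on $B_{5D}(x)$, and that the component of $x$ in $K$ is not contained in $B_{2D}(x)$. Then $K\supset B_R(x')$ for some $x'\in B_{5D}(x)$.
\end{lemma}
\begin{proof}
Use coordinates centred at $x$. A path in $K$ leads from $x$ to the boundary of $[-D,D]^2$; suppose that it first arrives at the right side, the other cases being alike. Then $K$ contains a path $\gamma\subset[0,D]\times[-D,D]$ which crosses the rectangle $\Pi=[0,D]\times[-3D,3D]$ from left to right.

Let $\Pi^-$ consist of the sites joined to the bottom of $\Pi$ within $\Pi\setminus\gamma$. A site of $\Pi$ outside $K\cup\Pi^-$ has no neighbour in $\Pi^-$. So $K\cup\Pi^-$ is closed in the interior of $\Pi$. It contains the ball of radius $R$ about $(D/2,-2D)$. By Lemma~\ref{lem_seed} it also contains the ball of radius $R$ about $(D/2,2D)$, and this ball misses $\Pi^-$.
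\end{proof}

\section{Levels of an admissible function}\label{sec_levels}

For $p\in P\cap\Lambda^*$, define the {\it level} of $u$ at a site $x$ by
$$m_p(x)=\min_{z\in B_R(x)}\big(u(z)-w_p(z)\big).$$
The next lemma says that once the level changes, it must continue to fall at a linear rate.

\begin{lemma}\label{lem_descent}
Let $C_1=4R+3$, and let $j\ge1$ be an integer. If $u$ is admissible and $u-w_p\ge m_p(x)-j$ on $B_{C_1j}(x)$, then $m_p(x')=m_p(x)$ for all $x'\sim x$.
\end{lemma}
\begin{proof}
Call a pair $y\sim y'$ an {\it $l$-drop at $y$} if $m_p(y)>l\ge m_p(y')$, where $l\in\ZZ$. If $u$ is admissible on $B_{2R}(y)$, there is then a site $z\in B_{2R+1}(y)$ with $(u-w_p)(z)<l$. Otherwise $\{u>w_p+l\}$ would be closed on $B_{2R}(y)$ by \eqref{eq_closed}, and Lemma~\ref{lem_seed} would give $m_p(y')>l$. Since $m_p(z)\le l-1$, a shortest path from $y$ to $z$ contains an $(l-1)$-drop.

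If $m_p(x')\ne m_p(x)$, there is an $l$-drop at $x$ or at $x'$ with $l\le m_p(x)$. Apply the above $j+1$ times. We reach a site where $u-w_p<m_p(x)-j$, at distance at most $1+(j+1)(2R+1)\le C_1j$ from $x$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor_level}
\begin{enumerate}
\item[(a)] Let $Z\subset\RR^2$ be convex. If $u$ is admissible and $|u-w_p-c|\le j$ on the $3C_1j$-neighbourhood of $Z$, then $m_p$ is constant on the sites of $Z$.
\item[(b)] If $u$ is admissible and $m_p=c$ on $B_{5D}(x)$, then the component of $x$ in $\{u>w_p+c\}$ lies in $B_{2D}(x)$.
\item[(c)] If $u$ is admissible and $u-w_p$ is bounded below, then $m_p$ is constant and $u-w_p$ is bounded. If, moreover, $s+\Delta u$ is recurrent, then $u-w_p$ is constant.
\item[(d)] $P\subset\Lambda^*$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Any two sites of $Z$ are joined by a path within distance $2$ of $Z$. Apply Lemma~\ref{lem_descent} along it, with $2j$ in place of $j$.

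(b) This follows from \eqref{eq_closed} and Lemma~\ref{lem_wall}.

(c) Lemma~\ref{lem_descent} with large $j$ shows that $m_p$ is a constant $c$. So $u\ge w_p+c$, with equality somewhere in every ball of radius $R$. Lemma~\ref{lem_basic}(c) now bounds $u-w_p$ from above. By (b), each component of $\{u>w_p+c\}$ is finite. Replacing $u$ by $w_p+c$ on such a component preserves admissibility, by Lemma~\ref{lem_basic}(a). So there is no such component if $s+\Delta u$ is recurrent.

(d) Let $p\in P\cap\Lambda^*$ and $q\in P$, with $|q-p|<1/C_1$. By Lemma~\ref{lem_basic} there is an admissible $u=q\cdot z+O(1)$. Lemma~\ref{lem_descent} applies at every site if $j$ is large. So $m_p$ is constant and $q=p$. Thus the points of $P\cap\Lambda^*$ are isolated in $P$, and Proposition~\ref{prop_path} gives the claim.
\end{proof}

By (c), the state $s_p$ is the only phase of slope $p$.

\section{Admissible functions are almost tropical}\label{sec_trop}

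\begin{proposition}\label{prop_trop}
For each $L$ there is a constant $C(L)$ with the following property. Let $u$ be admissible, and let $u(z)+L|z|$ be bounded below. Then there are a finite set $S\subset P\cap\{|p|\le L\}$ and real numbers $a_p$ such that
$$\Big|u(z)-\min_{p\in S}(p\cdot z+a_p)\Big|\le C(L)\quad\text{for all }z\in\ZZ^2.$$
\end{proposition}
\begin{proof}
Put $\kappa=1/(4C_1)$. Let $M$ be a large number, depending only on the background. For $x\in\RR^2$ define
$$U(x)=\min_{z\in\ZZ^2}\Big(u(z)+\frac{|x-z|^2}{2M}\Big).$$

{\it Step 1. If $z_0$ attains the minimum, then $q=(x-z_0)/M$ is within $\kappa/2$ of $P$.} Minimality means that
$$u(z)\ge u(z_0)+q\cdot(z-z_0)-|z-z_0|^2/2M\quad\text{for all }z.$$
Suppose that there are counterexamples with $M\to\infty$. Translating by $\Lambda$ and subtracting integer affine functions, we may assume that $z_0$ is fixed, that $u(z_0)=0$, and that $q\to q_\infty$. The functions $u$ are then uniformly bounded below on each finite set. By Lemma~\ref{lem_basic}(c) they are also bounded above there. A subsequential limit is admissible and is at least $q_\infty\cdot(z-z_0)$. So $q_\infty\in P$, a contradiction.

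{\it Step 2. Levels are constant near a minimum.} For $p\in P$ put
$$\ell_p(x)=p\cdot x-M|p|^2/2,\qquad V_p(x)=\ell_p(x)+m_p(\lfloor x-Mp\rfloor),\qquad V=\inf_{p\in P}V_p .$$
Fix $x$ and $p$, and write $y=x-Mp$ and $a=U(x)-\ell_p(x)$. Expanding the square gives
\begin{equation}\label{eq_parab}
u(z)-p\cdot z\ge a-|y-z|^2/2M ,
\end{equation}
with equality when $z$ attains the minimum in $U(x)$. In particular $V_p(x)\ge U(x)-C_0-1$, since $M$ is large. We claim that
\begin{equation}\label{eq_claim}
\text{if $m_p\le a+C_0$ at one site of $B_{\kappa M}(y)$, then $m_p$ is constant on $B_{\kappa M}(y)$.}
\end{equation}
Indeed, \eqref{eq_parab} gives $u-w_p\ge a-C_0-2\kappa^2M$ on $B_{2\kappa M}(y)$. The number $j=\lceil2C_0+2\kappa^2M\rceil$ satisfies $C_1j\le\kappa M$. So Lemma~\ref{lem_descent} applies at each site of the connected set $B_{\kappa M}(y)$ at which $m_p\le a+C_0$. This proves \eqref{eq_claim}.

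{\it Step 3. The function $V$ is a tropical polynomial.} Given $x$, take $z_0$ and $q$ as in Step~1, and $p\in P$ with $|p-q|\le\kappa/2$. Then $|z_0-y|\le\kappa M/2$, and equality in \eqref{eq_parab} gives $m_p(z_0)\le a+C_0$. By \eqref{eq_claim}, $V_p(x)\le U(x)+C_0$. Hence
$$U-C_0-1\le V\le U+C_0 .$$

The lower bound on $u$ implies that $V_p(x)\to\infty$ as $|p|\to\infty$, so the infimum $V(x)$ is attained at some $p$. For this $p$ we have $m_p(\lfloor y\rfloor)\le a+C_0$. By \eqref{eq_claim}, $V_p$ is affine on the unit disc about $x$. Thus, for every $x$, some affine function with slope in $P$ equals $V$ at $x$ and dominates $V$ on that disc. It follows that $V$ is concave on every disc of radius $1/2$. So $V$ is concave on $\RR^2$, and it is the minimum of these affine functions. Their slopes satisfy $|p|\le L$, because $V(x)+L|x|$ is bounded below. So there are finitely many of them.

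{\it Step 4. Comparison of $u$ and $V$.} At every site, $u\ge U\ge V-C_0$. Let $x$ be a site and $V(x)=V_p(x)$. By the definition of $m_p$, there is a site $z$ with $|z-x|\le ML+R+2$ and $u(z)\le V(x)+C'$, where $C'$ depends only on $L$ and the background. Since $V$ is $L$-Lipschitz, we may enlarge $C'$ so that $u\ge V(x)-C'$ on $B_{ML+R+3}(x)$. Lemma~\ref{lem_basic}(c), applied along a shortest path from $z$ to $x$, gives $u(x)\le V(x)+C(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_crit}]
If some slope has a step, all four conditions fail by Lemma~\ref{lem_step}. If no slope has a step, they all hold by Corollary~\ref{cor_level}(c),(d) and Proposition~\ref{prop_trop}.
\end{proof}

\section{Stabilisation of huskings}

Let $S\subset P$ be finite, with $|S|\ge2$. Put $Q_p=\{x\in\RR^2\mid\Psi_S(x)=p\cdot x\}$. If $p$ is a vertex of $\conv S$, then $Q_p$ is a convex cone with nonempty interior. Let $\Sigma$ be the set where $\Psi_S$ is not smooth. For integers $c_p$ put
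$$\Psi=\min_{p\in S}(w_p+c_p).$$

\begin{definition}
Let $\Theta_j(\Psi)$ be the set of admissible $u$ with $\Psi-j\le u\le\Psi$ such that $\{u\ne\Psi\}$ lies at bounded distance from $\Sigma$. The {\it $j$-husking} of $\Psi$ is $\inf\Theta_j(\Psi)$. We write $\Theta(\Psi)=\bigcup_j\Theta_j(\Psi)$.
\end{definition}

\begin{theorem}\label{th_husk}
Let $s$ be rigid. If every point of $P\cap\conv S$ is a vertex of $\conv S$, then $\Theta(\Psi)$ has a least element, the {\it canonical husking} of $\Psi$. So the $j$-huskings stabilise. Otherwise they do not stabilise.
\end{theorem}
\begin{proof}
Assume the condition on $S$, and let $u\in\Theta(\Psi)$. Apply Proposition~\ref{prop_trop} with $L=\max_{p\in S}|p|$. The resulting tropical polynomial is at bounded distance from $\Psi_S$, so the convex hull of its slopes is $\conv S$. Hence it has the form $\min_{p\in S}(p\cdot z+a_p)$. Deep inside $Q_p$ we have $u=w_p+c_p$, so $|a_p-c_p|\le C(L)+C_0$. Therefore $|u-w_p-c_p|\le j$ on each $Q_p$, with $j$ independent of $u$.

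By Corollary~\ref{cor_level}(a), $m_p$ is constant on the sites of $Q_p$ at distance more than $3C_1j$ from the complement of $Q_p$. The constant is $c_p$, so $u\ge w_p+c_p\ge\Psi$ at these sites. Thus the elements of $\Theta(\Psi)$ are at a uniformly bounded distance from $\Psi$, and they all equal $\Psi$ outside one fixed neighbourhood of $\Sigma$. So their infimum belongs to $\Theta(\Psi)$.

If $r\in P\cap\conv S$ is not a vertex, then $\min(\Psi,w_r-j)\in\Theta(\Psi)$ for every $j$, and these functions tend to $-\infty$.
\end{proof}

\section{Proof of Theorem~\ref{th_sol}}

The statements on $P$ and on the phases were proved in Section~\ref{sec_levels}.

\begin{proof}[Construction of the solitons]
Let $p,q\in P$, with $p-q$ primitive in $\Lambda^*$. Put $e=d(p-q)^\perp$, and choose $v\in\Lambda$ with $(p-q)\cdot v=1$. By Theorem~\ref{th_husk}, the function $\Psi_j=\min(w_p+j,w_q)$ has a canonical husking $\psi_j$. Define
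$$\sigma_{p,q}=s+\Delta\psi_0 .$$
This state is recurrent, by the minimality of $\psi_0$. Husking commutes with $\Lambda$-translations and with adding integers, so
\begin{equation}\label{eq_shift}
\psi_0(z+e)=\psi_0(z)+p\cdot e,\qquad\psi_j(z)=\psi_0(z+jv)-j\,q\cdot v .
\end{equation}
We also have $\psi_0\le\psi_1$, because $\min(\psi_0,\psi_1)\in\Theta(\Psi_0)$.

Send a wave from the side $(p-q)\cdot z\ll0$, and let $K$ be the set that topples. The set $\{\psi_1>\psi_0\}$ is closed and contains this side. So it contains $K$, and $\psi_0+1_K\le\psi_1$. On the other hand, $\psi_0+1_K$ is admissible and equals $\Psi_1$ outside a strip, so it belongs to $\Theta(\Psi_1)$. Therefore $\psi_0+1_K=\psi_1$. By \eqref{eq_shift}, the wave turns $\sigma_{p,q}$ into $\sigma_{p,q}(\cdot+v)$. These two states differ, because a nonconstant indicator function is not harmonic. The wave from the other side is treated by exchanging $p$ and $q$.
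\end{proof}

\begin{proof}[There are no other solitons]
Let $\phi$ be a soliton, with vectors $e$ and $v$. Call the side from which the wave is sent the left side, and let $s_p$ be the phase there. Let $\chi$ be the indicator of the toppled set. It is invariant under $e$, and $\Delta\chi=\phi(\cdot+v)-\phi$. Far on the left, $\chi=1$. Far on the right, $\chi$ is harmonic, so it is a constant $1-\varepsilon$ with $\varepsilon\in\{0,1\}$.

Define $u$ by requiring that $u=w_p$ far on the left and that
\begin{equation}\label{eq_rec}
u(z+v)=u(z)+p\cdot v+\chi(z)-1\quad\text{for all }z.
\end{equation}
The states $s+\Delta u$ and $\phi$ agree far on the left, and both change by $\Delta\chi$ under the shift by $v$. Hence $s+\Delta u=\phi$.

Define $q$ by $q\cdot e=p\cdot e$ and $q\cdot v=p\cdot v-\varepsilon$. Far on the right, $u$ coincides with a function $w$ such that $w-q\cdot z$ is invariant under $e$ and $v$. The state $s+\Delta w$ agrees with a phase on a half-plane, and hence everywhere. So $q\in P$, and $w=w_q+c$ by Corollary~\ref{cor_level}(c).

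Suppose that $\varepsilon=0$. Then $q=p$ and $u-w_p$ is bounded. Its level is constant, so $c=0$. By \eqref{eq_rec}, $u-w_p$ is nonincreasing along each line $z+\ZZ v$, and it vanishes at both ends. Hence $\chi\equiv1$, and the wave does not change $\phi$. This is excluded.

Thus $(p-q)\cdot v=1$, and $p-q$ is primitive in $\Lambda^*$. Translating $\phi$ by a multiple of $v$, we may assume that $c=0$. By Proposition~\ref{prop_trop}, $u$ is at bounded distance from a concave function. So the left side is $(p-q)\cdot z\ll0$, and $u=\Psi_0$ outside a strip. Since $\min(u,\Psi_0)\in\Theta(\Psi_0)$, we get $u\ge\psi_0$.

For the opposite inequality, put $u^{(j)}=u(\cdot+jv)-j\,q\cdot v$. By \eqref{eq_rec}, $u^{(j+1)}=u^{(j)}+\chi(\cdot+jv)$. So $u^{(j)}$ increases to $w_q$, and $u\le w_q$. We have $u=\psi_0$ outside some strip. Choose $J$ so large that $\psi_J=w_q$ on this strip. Then $u\le\psi_J$ everywhere.

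Suppose that $u^{(j)}\le\psi_J$ for some $0\le j<J$. The set $\{\psi_J>u^{(j)}\}$ is closed for $\phi(\cdot+jv)$ and contains a left half-plane. So it contains the set toppled by the wave in this state, and $u^{(j+1)}\le\psi_J$. By induction $u^{(J)}\le\psi_J$, which by \eqref{eq_shift} means that $u\le\psi_0$. Hence $\phi=\sigma_{p,q}$.
\end{proof}

\begin{remark}\label{rem_energy}
Let $k=d(p-q)^\perp$, and let $\bar s$ be the mean of $s$. The soliton $\sigma_{p,q}$ lacks $|k|^2/d$ grains per period, in the following sense. If $\beta$ is smooth, has compact support, and equals $1$ near $0$, then
$$\lim_{t\to\infty}\sum_{z\in\ZZ^2/\ZZ k}\big(\bar s-\sigma_{p,q}(z)\big)\,\beta\big((p-q)\cdot z/t\big)=\frac{|k|^2}{d}.$$
Indeed, $s-\bar s$ is the Laplacian of a periodic function. So $\sigma_{p,q}-\bar s=\Delta\min(0,(q-p)\cdot z)+\Delta b$, where $b$ is bounded and invariant under $k$. Summation by parts shows that $b$ contributes $O(1/t)$. The first term has total mass $-|k|\,|p-q|=-|k|^2/d$. This is the dispersion relation of \cite{CPS}. Their conservation of momentum at a junction corresponds to the fact that the edge vectors of the polygon $\conv S$ add up to zero.
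\end{remark}

\section{The case of Apollonian backgrounds}

\begin{proof}[Proof of Theorem~\ref{th_apol}]
Let $s=2+\Delta g$. It is $\Lambda$-periodic by \eqref{eq_lps}, and $u$ is admissible exactly when $\Delta(g+u)\le1$. For $y\in\ZZ^2$ put
$$T_yu(z)=u(z+y)+g(z+y)-g(z).$$
Then $s+\Delta T_yu$ is the translate $(s+\Delta u)(\cdot+y)$. So $T_y$ is an order-preserving bijection of the set of admissible functions. By \eqref{eq_lps}, the function $g(z+y)-g(z)$ is $Ay$-periodic, so $T_y$ shifts slopes by $Ay$. Adding integer linear functions shifts slopes by $\ZZ^2$. Since $A$ is symmetric, $\ZZ^2+A\ZZ^2=\Lambda^*$.

It is therefore enough to check condition (c) of Theorem~\ref{th_crit} for $p=0$, where it is the maximality of $g$. So $s$ is rigid and $P\subset\Lambda^*$. As $0\in P$, the same symmetries give $P=\Lambda^*$.

By the uniqueness of phases, $T_yw_p-w_{p+Ay}$ is constant. Thus all phases are translates of one another, and $T_y$ takes canonical huskings to canonical huskings. Together with \eqref{eq_shift}, this shows that up to translation $\sigma_{p,q}$ depends only on $\pm(p-q)$. The vectors $d(p-q)^\perp$ run through all primitive vectors of $\Lambda$, so Theorem~\ref{th_sol} finishes the proof.
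\end{proof}

\section{The tropical limit}

We shall glue together functions that absorb the separate additions. The next lemma shows that the effect of an addition cannot escape along an edge of the tropical curve.

\begin{lemma}\label{lem_model}
Let $u$ be admissible and $u\ge\Psi_S$. Then there is a set $S'\subset P\cap\conv S$, all of whose points are vertices of $\conv S'$, such that $u-\Psi_{S'}$ is bounded. For each $p\in S'$ let $Q_p=\{\Psi_{S'}=p\cdot x\}$. There is an integer $c_p$ such that $u\ge w_p+c_p$ at all sites far enough from the complement of $Q_p$, and the set $\{u>w_p+c_p\}$ has only finite components.
\end{lemma}
\begin{proof}
Take for $S'$ the vertices of the convex hull of the slopes given by Proposition~\ref{prop_trop}. The inequality $u\ge\Psi_S$ implies that $S'\subset\conv S$. The function $u-w_p$ is bounded on the $r$-neighbourhood of $Q_p$ for every $r$, and it tends to $-\infty$ with the distance from $Q_p$. By Corollary~\ref{cor_level}(a), $m_p$ is a constant $c_p$ deep inside $Q_p$. By Corollary~\ref{cor_level}(b), no site deep inside $Q_p$ belongs to an infinite component of $\{u>w_p+c_p\}$.

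So an infinite component would lie within some distance $b$ of $\partial Q_p$. It would contain an infinite simple path $\gamma$ which stays within distance $b$ of one boundary ray of $Q_p$. Take a disc $E$ of large radius $r$ centred on this ray. Place it so far out that $\gamma$ crosses it and the other ray is far from it. Removing the $b$-neighbourhood of the ray from $E$ leaves an inner cap, contained in $Q_p$, and an outer cap.

Let $E^+$ be the set of sites joined to the inner cap within $E\setminus\gamma$. By planarity it misses the outer cap. Put
$$u^*=\min(u,w_p+c_p+1)\ \text{ on }E^+,\qquad u^*=w_p+c_p+1\ \text{ elsewhere}.$$
The first formula holds on $\gamma$ as well. So $u^*$ is admissible at the sites whose neighbours all lie in $E$. Moreover, $|u^*-w_p-c_p|$ is bounded on $E$ independently of $r$. For large $r$, Corollary~\ref{cor_level}(a) shows that the level of $u^*$ is constant on the concentric disc of radius $r/2$. But this level is $c_p$ deep in the inner cap and $c_p+1$ deep in the outer cap, a contradiction.
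\end{proof}

We use the least action principle \cite{FLP} in the following form. Let $u$ be nonnegative on $N\Omega$ and at its neighbours, and suppose that adding $\Delta u$ to the initial state makes it stable on $N\Omega$. Then $u_N\le u$ on $N\Omega$.

\begin{proof}[Proof of Theorem~\ref{th_limit}]
Let $\mathcal F$ be the class of $P$-tropical series described in the theorem. We write $z_i$ for $z_i^N$.

{\it Step 1. Subsequential limits exist and belong to $\mathcal F$.} For a large integer $C$, the function $CN-\sum_a|(z-a)_1|$, where $a$ runs over the positions of the added grains, is nonnegative and stabilises the initial state. So $0\le u_N\le CN$.

Let $Z\subset\Omega$ be compact and convex, with the points $x_i$ in its interior. Choose a minimum $H$ of finitely many affine functions with integer slopes such that $H\ge C+1$ on $Z$ and $H\le-1$ outside $\Omega$. Then $\min(u_N(z),\lfloor NH(z/N)\rfloor)$ is admissible on all of $\ZZ^2$, and it equals $u_N$ on $NZ$. Proposition~\ref{prop_trop} applies with $L$ independent of $N$. Hence on $NZ$
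$$u_N=V_N+O(1),\qquad V_N(z)=\min_{p\in P,\ |p|\le L}(p\cdot z+a_p^N),$$
where absent terms have $a_p^N=+\infty$. Along a subsequence, each $a_p^N/N$ converges in $(-\infty,+\infty]$. Exhausting $\Omega$ by such sets $Z$, we see that every subsequence of the rescaled functions $u_N$ has a further subsequence converging locally uniformly to a $P$-tropical series $F$.

Along this subsequence, for small $\delta>0$ and large $N$, only slopes from $S(F,x_i)$ attain the minimum in $V_N$ on $B_{\delta N}(z_i)$. Therefore
$$\Psi_{S(F,x_i)}(y)-O(1)\le u_N(z_i+y)-u_N(z_i)\le L|y|+O(1)\qquad(|y|\le\delta N).$$
A pointwise limit of the middle expression, plus a constant, shows that $S(F,x_i)$ absorbs $\mu_i$. So $F\in\mathcal F$.

{\it Step 2. Every such limit $F$ is at most every $G\in\mathcal F$.} Add a point $x_0\in\Omega$ such that all $2n+2$ coordinates are linearly independent over $\QQ$. Put $\mu_0=0$, and choose $z_0\in\Lambda$ with $z_0/N\to x_0$. Such points $x_0$ are dense, so it is enough to prove that $F(x_0)\le G(x_0)+\varepsilon$ for every $\varepsilon>0$.

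Let $S_i=S(G,x_i)$. For $p\in\bigcup S_i$, let $p\cdot x+a_p$ be the supporting affine function of $G$ with slope $p$. Thus $p\cdot x_i+a_p\ge G(x_i)$, with equality exactly when $p\in S_i$. Join an index $i$ to a slope $p$ whenever $p\in S_i$. This bipartite graph is a forest. Indeed, a cycle $p_1,i_1,p_2,i_2,\dots,p_l,i_l,p_{l+1}=p_1$ would give the nontrivial rational relation $\sum_j(p_j-p_{j+1})\cdot x_{i_j}=0$.

Choose $u^i\ge\Psi_{S_i}$ with $s+\mu_i+\Delta u^i\le3$. Lemma~\ref{lem_model} provides a set $S_i'\subset S_i$ and integers $c_{i,p}$ for $p\in S_i'$. For $p\in S_i\setminus S_i'$, choose an integer $c_{i,p}$ so large that $u^i\le w_p+c_{i,p}$ on $\supp\mu_i$. Let $X_{i,p}$ be the union of the components of $\{u^i>w_p+c_{i,p}\}$ that meet $\supp\mu_i$. It is finite in both cases.

Since the graph is a forest, for each $N$ we can choose integers $b_i$ and $\gamma_p$ such that
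$$\gamma_p=b_i+c_{i,p}-p\cdot z_i\quad(p\in S_i),\qquad b_i=N(G(x_i)+\varepsilon)+o(N).$$
To do so, fix one $b_i$ in each tree and solve the equations along the edges. Put $\tilde u^i=u^i(\cdot-z_i)+b_i$. The same shift turns $w_p+c_{i,p}$ into $w_p+\gamma_p$, which does not depend on $i$. Uniformly on $N\Omega$ and at its neighbours,
\begin{equation}\label{eq_piece}
\tilde u^i(z)=N\varepsilon+N\min_{p\in S_i'}(p\cdot z/N+a_p)+o(N).
\end{equation}
So $\tilde u^i>0$ there for large $N$.

Let $j\ne i$. We compare $\tilde u^j$ with $\tilde u^i$ on a ball about $z_i$ of fixed large radius, for large $N$. If $S_j'\cap S_i=\emptyset$, then $\tilde u^j>\tilde u^i$ on this ball by \eqref{eq_piece}. Otherwise $S_j'\cap S_i$ is a single slope $p$, because the graph has no cycles. Then $p$ is the only element of $S_j'$ minimising $p\cdot(x_i-x_j)$. By Lemma~\ref{lem_model}, $\tilde u^j\ge w_p+\gamma_p$ on the ball. In this case we redefine $\tilde u^j$ to be $+\infty$ on $z_i+X_{i,p}$.

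Having done this for all pairs, put $u=\min_j\tilde u^j$. It is finite, since $\tilde u^i$ was not changed near $z_i$. We check by Lemma~\ref{lem_basic}(a) that $u$ stabilises the initial state. By the definition of $X_{i,p}$, we have $\tilde u^i\le w_p+\gamma_p$ at every site outside $z_i+X_{i,p}$ which either is adjacent to $z_i+X_{i,p}$ or belongs to $z_i+\supp\mu_i$. This has two consequences. First, $\tilde u^i$ attains the minimum on $z_i+\supp\mu_i$. Second, if $\tilde u^j$ attains the minimum at a site adjacent to $z_i+X_{i,p}$, then so does $\tilde u^i$. Hence at every site the minimum is attained by a function which is unchanged at all the neighbours and which makes that site stable.

By the least action principle, $u_N(z_0)\le\tilde u^0(z_0)=N(G(x_0)+\varepsilon)+o(N)$. So $F\le G$. Thus every subsequential limit is the least element of $\mathcal F$, and the whole sequence converges.

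{\it Step 3. The faces.} The zero function belongs to $\mathcal F$ exactly when $\{0\}$ absorbs every $\mu_i$. By the least action principle on $\ZZ^2$, this means that every $s+\mu_i$ stabilises on the plane. Otherwise $F>0$ on $\Omega$, by concavity.

Let $Z$ avoid $\mathcal T$ and the points $x_i$. On a slightly larger disc $Z'$ we have $F=p\cdot x+a$, so $u_N-w_p=Na+o(N)$ on $NZ'$. Fix a disc $Z''$ strictly between $Z$ and $Z'$. By Corollary~\ref{cor_level}(a), the level of $u_N$ is a constant $c=Na+o(N)$ on $NZ''$. So $u_N\ge w_p+c>0$ there. By Corollary~\ref{cor_level}(b), a component of $\{u_N>w_p+c\}$ that meets $NZ$ or its neighbours has bounded size. Replacing $u_N$ by $w_p+c$ on it would give a smaller nonnegative stabilising function, which is impossible. Hence the relaxed state equals $s_p$ on $NZ$.

Finally, let $Z$ be centred on $\mathcal T$. Since $\mathcal T$ has no isolated points, we may pass to a smaller such disc avoiding the points $x_i$. Suppose that the relaxed state equals a phase on $NZ$ for infinitely many $N$. There are finitely many phases, so we may assume that it is always the same phase $s_r$. Then $u_N-w_r$ is harmonic on $NZ$. Its rescaled limit $F-r\cdot x$ is therefore harmonic, and so smooth, inside $Z$. This is a contradiction.
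\end{proof}

\begin{remark}\label{rem_sharp}
Theorem~\ref{th_limit} needs rigidity. If $s$ is not rigid, take a step $(w,K,\theta)$ and consider the equivalent background $s'=s+\Delta w$. The proof of Lemma~\ref{lem_step} gives a function $h\ge0$ with $s'+\Delta h\le3$ which vanishes for $\theta\cdot z\gg0$ and grows linearly as $\theta\cdot z\to-\infty$.

Let $\Omega$ be the unit disc. Choose $x^*=(\pm1,0)$ with $\theta\cdot x^*\le0$, and put $\rho(z)=N+1-x^*\cdot z$. The function $\sum_a\min(\rho(z),\rho(a))$, summed over the added grains, is nonnegative and stabilises the perturbation of $s'$. It is at most $\varepsilon N$ if all the points $x_i$ are close enough to $x^*$. For small $\varepsilon$, its minimum with a suitable $\Lambda$-translate of $h$ is again stabilising, and it vanishes on $\{\theta\cdot z\ge N/2\}$. So for these points $u_N/N$ cannot converge to a nonzero concave function, even if the additions explode on the plane.
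\end{remark}

\begin{thebibliography}{99}

\bibitem{BSU} B.~Bollob\'as, P.~Smith, and A.~Uzzell. Monotone cellular automata in a random environment. {\it Combin. Probab. Comput.}, 24:687--722, 2015.

\bibitem{CPS} S.~Caracciolo, G.~Paoletti, and A.~Sportiello. Conservation laws for strings in the Abelian sandpile model. {\it Europhys. Lett.}, 90:60003, 2010.

\bibitem{Dhar} D.~Dhar. Self-organized critical state of sandpile automaton models. {\it Phys. Rev. Lett.}, 64:1613--1616, 1990.

\bibitem{FLP} A.~Fey, L.~Levine, and Y.~Peres. Growth rates and explosions in sandpiles. {\it J. Stat. Phys.}, 138:143--159, 2010.

\bibitem{K} N.~Kalinin. Sandpile solitons in higher dimensions. arXiv:2212.03717, 2022.

\bibitem{KS1} N.~Kalinin and M.~Shkolnikov. Sandpile solitons via smoothing of superharmonic functions. {\it Comm. Math. Phys.}, 378:1649--1675, 2020.

\bibitem{KS2} N.~Kalinin and M.~Shkolnikov. Tropical curves in sandpile models. arXiv:1502.06284.

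\bibitem{LPS} L.~Levine, W.~Pegden, and C.~K. Smart. The Apollonian structure of integer superharmonic matrices. {\it Ann. of Math. (2)}, 186:1--67, 2017.

\bibitem{Lu} E.~Lupercio. The arithmetic of sandpile avalanches on the square lattice. arXiv:2612.09288, 2026.

\bibitem{MZ} G.~Mikhalkin and I.~Zharkov. Tropical curves, their Jacobians and theta functions. {\it Contemp. Math.}, 465:203--230, 2008.

\bibitem{PS} W.~Pegden and C.~K. Smart. Stability of patterns in the Abelian sandpile. {\it Ann. Henri Poincar\'e}, 21:1383--1399, 2020.

\end{thebibliography}

\end{document}
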